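\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lm}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Pinwheel and quaquaversal tilings]{Density fluctuations in the pinwheel and quaquaversal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact hyperuniformity exponents of the vertices, the centroids and the control points of the pinwheel tiling, and of the centroids of the quaquaversal tiling.
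\end{abstract}
\maketitle

\section{Introduction}

This note determines how fast diffraction vanishes at the origin for the two standard examples of statistically isotropic tilings. We first recall the terminology. The diffraction measure $\gamma$ and the integrated intensity $Z$ of a stationary random point set $\Lambda\subset\R^d$ are defined by
\begin{equation}\label{gamma}
\mathbb E\Big|\sum_{x\in\Lambda}f(x)\Big|^2=\int|\hat f|^2\,d\gamma,
\qquad Z(k)=\gamma\{\xi:0<|\xi|<k\},
\end{equation}
where $f$ is a Schwartz function. The set has {\it exponent} $\alpha$ if $Z(k)\asymp k^{d+\alpha}$ as $k\to0$, that is, if the ratio of the two sides stays between positive constants. A Poisson process has $\alpha=0$, and a lattice perturbed by independent, identically distributed bounded displacements has $\alpha=2$. Sets with $\alpha>0$ are hyperuniform in the sense of \cite{TS}.

For substitution tilings whose tiles have finitely many orientations, a good deal is known about $\alpha$. The pinwheel and quaquaversal tilings have infinitely many. Their exponents have been discussed in cosmology and in optics, but to our knowledge none has been determined.

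\subsection{The two tilings}
The {\it pinwheel} tile \cite{R1} is the triangle $T\subset\C$ with vertices $0,2,i$. Put $\lm=\sqrt5$ and
$$w=\tfrac{2-i}5,\qquad F=\tfrac{2+4i}5,\qquad G=\tfrac{6+2i}5,\qquad H=\tfrac{1+2i}5.$$
The tile is subdivided into its images under the similarities $\phi_1,\dots,\phi_5$ of ratio $\lm^{-1}$ which send $x$, respectively, to
\begin{equation}\label{pin}
H+wx,\qquad G-wx,\qquad H+w\bar x,\qquad G+w\bar x,\qquad F-iw\bar x.
\end{equation}
They map $(0,2,i)$ to $(H,1,F)$, $(G,F,1)$, $(H,1,0)$, $(G,2,1)$ and $(F,0,i)$.

The {\it quaquaversal} tile \cite{CR} is the prism
$$T=\{x\in\R^3:\ 0\le x_1\le1,\ \ x_2,x_3\ge0,\ \ x_2/\sqrt3+x_3\le1\},$$
and here $\lm=2$. Cut $2T$ into two slabs along $x_1=1$. The first slab consists of two translates of $T$ and a $1\times\sqrt3\times1$ box made of two copies of $T$. This box is given a quarter turn $B$ about its long axis. The second slab consists of a translate of $T$, its mirror image in the plane $x_2=\sqrt3$, and an equilateral prism made of two copies of $T$. This prism is given a one-third turn $C$ about its axis. The eight pieces are placed by rigid motions with linear parts
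\begin{equation}\label{qua}
I,\quad I,\quad B,\quad BX,\qquad I,\quad XY,\quad C,\quad CY,
\end{equation}
where $X=\diag(1,-1,-1)$ and $Y=\diag(-1,1,-1)$. The senses of the two turns will play no role.

In either case, let $\sigma$ be the operation of subdividing all tiles and then dilating by $\lm$. Let $\Omega$ be the space of tilings in which every finite patch is congruent to a patch of some $\sigma^nT$. We fix a probability measure on $\Omega$ invariant under translations and under $\sigma$. Such measures exist by compactness, and our results hold for all of them. (For the pinwheel there is only one translation invariant measure \cite{R2}.)

\subsection{Exponents of marked points}
Given a finite non-empty set $P$ in the interior of $T$, we mark the corresponding points in every tile and denote the resulting point set by $\Lambda_P$. The usual choices are the centroid and, for the pinwheel, the {\it control point} $\frac{1+i}2$ (see \cite{BFG}). By the vertices of a tiling we mean the corners of its tiles.

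\begin{theoremA*}
Consider the pinwheel tiling.
\begin{enumerate}
\item The set of vertices has exponent
$$\alpha=2-2\log_53\approx0.635.$$
\item Every $\Lambda_P$ satisfies $Z(k)=O(k^{2+\alpha})$ with
$$\alpha=6-2\log_53\approx4.635.$$
It has this exponent if and only if
$\sum_{x\in P}\big(x-\frac{1+i}2\big)\big(x-\frac{3+i}2\big)\ne0$.
This holds when $P$ is the centroid, or any other single point except the control point.
\item The set of control points has exponent
$$\alpha=18-4\log_5\big(14+9\sqrt{41}\big)\approx7.384.$$
\end{enumerate}
\end{theoremA*}

In three dimensions the centroids are much less uniform.

\begin{theoremB*}
For the quaquaversal tiling, every $\Lambda_P$ satisfies $Z(k)=O(k^{3+\alpha})$ with
$$\alpha=9-2\log_2\big(9+\sqrt{13}\big)\approx1.688.$$
It has this exponent if and only if $\sum_{x\in P}q(x)\ne0$, where $q$ is a fixed quadratic polynomial. The set of centroids has this exponent.
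\end{theoremB*}

These exponents govern the variance $V(R)$ of the number of points in a ball of radius $R\to\infty$.

\begin{cor*}
For the pinwheel vertices, $V(R)\asymp R^{2\log_53}$. For every $\Lambda_P$ in either tiling, $V(R)=O(R^{d-1})$.
\end{cor*}

\begin{rems*}
1. Sgrignuoli and Dal Negro \cite{SD} pointed out that the hyperuniformity class of pinwheel arrays was unknown, and studied $Z(k)$ numerically. The Corollary answers this question: the vertices are of class III (weakly hyperuniform), and all the sets $\Lambda_P$ are of class I.

2. Gabrielli, Joyce and Torquato \cite{GJT} expanded the diffraction of a marked tiling in the moments of its tiles. For centroids of tiles of equal volume they obtained $\alpha=4$, provided that shapes and orientations have short range correlations, and they noted that long range correlations can change this value. We see that it is too small for the pinwheel and too large for the quaquaversal tiling. Quaquaversal point sets were proposed in \cite{H} as initial data for cosmological simulations. By Theorem B, the exponent of the centroids is below that of a randomly perturbed lattice.

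3. For substitutions on the line, a formula for $\alpha$ was conjectured in \cite{OSST}, and several families were treated rigorously in \cite{BG}. For tilings with finitely many orientations, the spectral measure at zero was studied in \cite{BS} and \cite{E} when the substitution matrix has a large second eigenvalue, and Roca Gonz\'alez \cite{Ro} proved general upper bounds for $Z$. These results use a finite substitution matrix for translation classes of tiles, so they do not cover our examples.

4. Several ingredients of the proof are known. The action of the two substitutions on angular harmonics was studied in \cite{R2} and \cite{DSV}. The grouping of pinwheel triangles into kites and dominoes is taken from \cite{BFG}, and the resulting eigenvalue $3$ also appears in the cohomology of the pinwheel \cite{BDHS}. Subtracting Taylor polynomials to isolate the leading eigenvalues of a system of contractions is a standard transfer operator device. The local flows in Claim B are a version of pattern equivariant cochains \cite{K}. The difficulty is to decide which eigenvalues cancel between neighbouring tiles. For the pinwheel we decide this in every degree (Claim C).

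5. Our results concern the integrated intensity. They do not determine the spectral type of $\gamma$, and we do not treat the vertices of the quaquaversal tiling.
\end{rems*}

\section{Proof}

We let the subdivision act on distributions attached to the tiles. The exponent is read off from an eigenvalue of this action on moments, taken modulo those distributions whose sum over a tiling is constant. Upper bounds come from exhibiting such distributions, and lower bounds mainly from an integrality property of their eigenvalues.

\subsection{Decorations}
Since we will later need labelled triangles, we allow finitely many prototiles $T_j$. Each is subdivided as $T_j=\bigcup_{(i,\phi)\in\Phi_j}\phi T_i$, where the $\phi$ are similarities of ratio $\lm^{-1}$. A tile is a pair $t=(j,g)$, with $g$ an isometry, and it occupies $gT_j$. Every tiling in $\Omega$ contains a copy of every $\sigma^nT$. Hence any finite patch of one tiling occurs, up to isometry, in all of them. We refer to this as {\it repetitivity}.

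A {\it decoration} is a tuple $\mu=(\mu_j)$ of compactly supported complex distributions on $\R^d$. Let $\CE$ be the space of decorations. For $t=(j,g)$ and $\CT\in\Omega$, put
$$\mu_t=g_*\mu_j,\qquad \omega_\mu(\CT)=\sum_{t\in\CT}\mu_t,\qquad
(S\mu)_j=\sum_{(i,\phi)\in\Phi_j}\phi_*\mu_i .$$
Then $\omega_\mu$ is a stationary random tempered distribution. By the Bochner--Schwartz theorem, it defines $\gamma_\mu$ and $Z_\mu$ as in \eqref{gamma}.

The quantity $\|\mu\|_k=Z_\mu(k)^{1/2}$ is a seminorm. Indeed, it is the supremum of the $L^2$-norms of $\langle\omega_\mu,f\rangle$ over all $f$ such that $|\hat f|\le1$ and $\hat f$ is supported in $0<|\xi|<k$. We have $\langle\omega_{S\mu}(\CT),f\rangle=\langle\omega_\mu(\sigma\CT),f(\cdot/\lm)\rangle$, and $\sigma$ preserves the measure. Therefore
\begin{equation}\label{scale}
\|S\mu\|_k=\lm^d\,\|\mu\|_{k/\lm}.
\end{equation}

We call $\mu$ {\it null} if $\omega_\mu(\CT)$ is a constant function. By repetitivity, neither this property nor the constant depends on $\CT$. Null decorations form a subspace $\CN$ on which all the seminorms vanish. It is stable under $S$ and under the Laplacian $\Delta$. It contains the decoration $\one$ formed by the indicator functions of the prototiles, and $S\one=\lm^d\one$.

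Let $\CE_N\subset\CE$ consist of the decorations whose components annihilate all polynomials of degree less than $N$. The operator $S$ acts on the finite dimensional spaces $\CE/\CE_N$ and
$$Q_N=\CE/(\CN+\CE_N).$$

\subsection{Moments modulo null decorations}
Fix $N\ge1$. Let $E\subset\CE$ be the span of the generalized eigenvectors of $S$ with eigenvalues of modulus greater than $\lm^{d-N}$.

\subsubsection{Claim A}
{\it {\rm (i)} The space $E$ maps isomorphically onto the corresponding spectral subspace of $\CE/\CE_N$. Every $\nu\in E$ has $\supp\nu_j\subset T_j$, and $E\cap(\CN+\CE_N)\subset\CN$.

{\rm (ii)} Let $r>\lm^{d-N}$. If the image of $S^n\mu$ in $Q_N$ has norm $\asymp r^n$, then
$$Z_\mu(k)\asymp k^{d+\alpha},\qquad \alpha=d-2\log_\lm r.$$
If the norm is $O(r^n)$, then $Z_\mu(k)=O(k^{d+\alpha})$.}

\begin{proof}
Take $M\ge N$ and a large closed ball $U$ which every $\phi$ maps into itself. Let $\CB$ be the Banach space of decorations with components in $C^M(U)^*$. Any finite set of decorations lies in such a space. Choosing $f$ with $\hat f=1$ on the unit ball, we get $\|\mu\|_1\le\sup_\CT|\langle\omega_\mu(\CT),f\rangle|=O(\|\mu\|_\CB)$.

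The number $\langle(S^n\mu)_j,f\rangle$ is a sum of $O(\lm^{dn})$ terms $\langle\mu_i,f\circ\phi\rangle$, where $\phi$ has ratio $\lm^{-n}$. If $\mu\in\CE_N$, we may subtract from $f\circ\phi$ its Taylor polynomial of degree $N-1$. The remainder has $C^M(U)$-norm $O(\lm^{-Nn}\|f\|_{C^M(U)})$. Thus
\begin{equation}\label{taylor}
\|S^n\mu\|_\CB=O\big(\lm^{(d-N)n}\|\mu\|_\CB\big)\qquad\text{for }\mu\in\CB\cap\CE_N.
\end{equation}

Let $E'\subset\CB$ be the preimage of the spectral subspace of $\CE/\CE_N$ for the eigenvalues of modulus at most $\lm^{d-N}$. By \eqref{taylor}, the spectral radius of $S$ on $E'$ is at most $\lm^{d-N}$. If $\Pi$ is the characteristic polynomial of $S$ on $\CB/E'$, then $\Pi(S)$ maps $\CB$ into $E'$ and is invertible on $E'$. So $\CB=\ker\Pi(S)\oplus E'$. The first summand does not grow when $\CB$ is enlarged, hence it equals $E$. Since $E=S^nE$, the support of $\nu_j$ is within $O(\lm^{-n})$ of $T_j$ for all $\nu\in E$ and all $n$.

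Let $K_k$ be the kernel of $\|\cdot\|_k$ on $E$. These subspaces are nested, and $SK_{k/\lm}=K_k$ by \eqref{scale}. As $S$ is invertible on $E$, they all coincide. So if $\nu\in K_1$, then $\gamma_\nu$ is concentrated at $0$, the gradient of $\omega_\nu$ vanishes almost surely, and $\nu\in\CN$. Thus $\|\cdot\|_1$ is a norm on $E/(E\cap\CN)$.

If $\nu\in E\cap(\CN+\CE_N)$, then $\|S^n\nu\|_1=O(\lm^{(d-N)n})$ by \eqref{taylor}. All eigenvalues on $E/(E\cap\CN)$ exceed $\lm^{d-N}$ in modulus, so $\nu\in\CN$. This proves (i).

By (i), a norm on $Q_N$ induces a norm on $E/(E\cap\CN)$, which is equivalent to $\|\cdot\|_1$. The $E'$-component of $S^n\mu$ is $o(r^n)$ in $\CB$. Hence $\|S^n\mu\|_1\asymp r^n$, and \eqref{scale} gives $Z_\mu(\lm^{-n})\asymp\lm^{-2dn}r^{2n}$. Since $Z_\mu$ is monotone, (ii) follows. The upper bound alone is proved in the same way.
\end{proof}

\subsubsection{Lattices on facets}\label{lattices}
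We divide the facets of a tile into two classes, and attach to each facet $e$ an affine lattice $L_e$ which lies in its hyperplane and contains its vertices.

For the pinwheel, one class consists of the legs, with lattices of step $1$. The other is the hypotenuse, with a lattice of step $\sqrt5$. Subdivision cuts a leg $e$ into hypotenuses with lattice $L_e$. It cuts a hypotenuse $e$ into legs whose lattice is $L_e$ refined by the factor $5$.

For the quaquaversal prism, one class consists of the $1\times1$ and $1\times2$ rectangles, with square lattices of side $1$. The other consists of the two triangles and the $1\times\sqrt3$ rectangle, with triangular lattices of side $1$. Subdivision cuts a facet $e$ into facets of the same class, whose lattice is $L_e$ refined by the factor $2$. This is clear before the two turns are made. The turns only permute faces of the box, or of the equilateral prism, which have the same class, and they carry lattices to lattices.

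The same inspection shows that inside one subdivided tile, {\it overlapping facets have the same class and the same lattice}. By induction this holds in $\sigma^nT$, and so in all tilings in $\Omega$.

Call two tiles adjacent if they have overlapping facets. It follows that adjacent tiles have finitely many relative positions. Tiles at bounded distance are joined by a bounded chain of adjacent ones, for example along a generic segment. So for each $R$ there are finitely many patches of radius $R$, up to isometry.

\subsubsection{Claim B}
{\it Let $z\ne0,\lm^d$ be an eigenvalue of $S$ on the kernel of $\CE/\CE_N\to Q_N$. Then there is an integer $l\ge0$ such that $\lm^lz$ is an algebraic integer of modulus at most $\lm^{d-1}$.}

\begin{proof}
The kernel for a larger $N$ maps onto the given one, so we may assume that $|z|>\lm^{d-N}$. By Claim A(i) there is a non-zero $\nu\in\CN$ with $S\nu=z\nu$. The constant $c=\omega_\nu$ satisfies $\lm^dc=zc$, so $\omega_\nu=0$.

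We first write $\nu$ as the divergence of a local flow. Let $\chi_t$ be the convolution of the indicator function of a tile $t$ with a fixed radial bump function of integral one. Put $J(s,s')=\chi_{s'}\nu_s-\chi_s\nu_{s'}$. This is antisymmetric and vanishes for distant tiles. Since $\sum\chi_s=1$ and $\sum\nu_s=0$, we have $\sum_{s'}J(s,s')=\nu_s$.

For adjacent $t,t'$, let $n_{s,s'}(t,t')$ be the number of steps $t\to t'$ minus the number of steps $t'\to t$, averaged over all shortest chains of adjacent tiles from $s$ to $s'$. Then
$$J'(t,t')=\tfrac12\sum_{s,s'}n_{s,s'}(t,t')\,J(s,s')$$
is antisymmetric, and its sum over the tiles $t'$ adjacent to $t$ is $\nu_t$. For a facet $e$ of $t$, let $\beta(t,e)$ be the sum of $J'(t,t')$ over the tiles $t'$ adjacent to $t$ across $e$. The construction commutes with isometries, and $\beta(t,e)$ depends only on the tiles within a fixed distance $R$ of $t$.

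Now take $t\in\CT$ and sum over the tiles $t'\in\sigma^n\CT$ contained in $\lm^nt$. The interior terms cancel, and we obtain
\begin{equation}\label{stokes}
z^n\nu_t=\sum_{e}\ (\lm^{-n})_*\!\!\sum_{t'\subset\lm^nt,\ e'\subset\lm^ne}\!\!\beta(t',e'),
\end{equation}
where $e$ runs over the facets of $t$, and $e'$ over those of $t'$.

A {\it frame} of $(t,e)$ is an orthonormal basis whose first vector is the outer normal to $e$ and whose second is parallel to a shortest vector of $L_e$. By \S\ref{lattices} there are finitely many frames, and a frame of $(t,e)$ is also a frame of each $(t',e')$ in the inner sum. The {\it type} of a framed pair $(t,e)$ is its isometry class, taken together with the tiles within distance $R$ of $t$. There are finitely many types, and the type of a pair determines the types and positions of its pieces.

Using the frame as coordinate axes, with origin at the centroid of $e$, we view $\beta$ as a tuple of distributions indexed by types. The terms of the outer sum in \eqref{stokes} are then components of $S_1^n\beta$, where $S_1$ has the same form as $S$ but is built from {\it homotheties} of ratio $\lm^{-1}$. No rotations occur, because frames are inherited.

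Let $A$ be the non-negative integer matrix which counts the pieces of each type. The areas of the facets form a positive eigenvector, so $A$ has spectral radius $\lm^{d-1}$. The action of $S_1$ on moments is block triangular with respect to the degree, and the block in degree $l$ is a sum of copies of $\lm^{-l}A$.

Let $\Pi$ be the characteristic polynomial of $S_1$ on the moments of degree less than $N$. These moments vanish for $\Pi(S_1)\beta$, so $S_1^n\Pi(S_1)\beta=O(\lm^{(d-1-N)n})$ as in \eqref{taylor}. By \eqref{stokes}, $z^n\Pi(z)\nu_t$ obeys the same bound for every $t$. Hence $\Pi(z)=0$, which means that some $\lm^lz$ is an eigenvalue of $A$.
\end{proof}

\subsection{The pinwheel}
Let $\tau=\arctan\frac12$, so that $w=5^{-1/2}e^{-i\tau}$ and $e^{2i\tau}=\frac{3+4i}5$. Since $(3+4i)^j\equiv3+4i\pmod5$ for $j\ge1$, the rational number $\cos m\tau$ has denominator divisible by $5$ for every even $m\ge2$. In particular $\tau/\pi$ is irrational.

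The operator $S$ is real, and we compute with real decorations. The class of $\mu\in\CE_l$ modulo $\CE_{l+1}$ is described by the moments
$$c_{l,m}=\langle\mu,\,x^m|x|^{l-m}\rangle,\qquad 0\le m\le l,\quad m\equiv l\pmod 2.$$
By \eqref{pin}, $S$ acts on each of them separately, by the real linear map
\begin{equation}\label{block}
c\longmapsto5^{-l/2}e^{-im\tau}\big[(1+(-1)^m)\,c+(2+(-i)^m)\,\bar c\,\big].
\end{equation}
For even $m\ge2$, its eigenvalues are $5^{-l/2}\theta$, where $\theta$ runs over the roots of
$$p_m(\theta)=\theta^2-4\cos(m\tau)\,\theta+\varepsilon_m,\qquad
\varepsilon_m=\begin{cases}3,&m\equiv2\pmod4,\\-5,&m\equiv0\pmod4.\end{cases}$$

\subsubsection{Claim C}
{\it The eigenvalues of $S$ on $Q_N$, with multiplicities, are the numbers $5^{-l/2}\theta$, where $l$ and $m$ are even, $2\le m\le l<N$, and $p_m(\theta)=0$.}

\begin{proof}
We first remove the other blocks. The null decorations $\Delta^j\one$ account for those with $m=0$.

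The decoration $v=\delta_2-\delta_i$ is null. Indeed, the angles of $T$ at $2$ and $i$ are $\tau$ and $\frac\pi2-\tau$, and at every other point $T$ occupies a multiple of $\frac\pi2$. Since $\tau/\pi$ is irrational, the two acute angles occur equally often at each vertex of a tiling.

For odd $m$, define $h_m,\ell_m\in\CE_m$ by
$$\langle h_m,f\rangle=\int_{\rm hypotenuse}\partial_n^mf\,ds,\qquad
\langle\ell_m,f\rangle=\int_{\rm legs}\partial_n^mf\,ds,$$
where $\partial_n$ is the outer normal derivative. Both are null, since overlapping sides have the same class and opposite normals.

The moments $c_{1,1}$ of $v$ and $h_1$ are $2-i$ and $1+2i$, so these decorations span $\CE_1/\CE_2$. Put $\zeta=(1+2i)/\sqrt5=ie^{-i\tau}$. The moment $c_{m,m}$ of $h_m$ is $m!\sqrt5\,\zeta^m$, and that of $\ell_m$ is $m!\,(2(-i)^m-1)=-m!\sqrt5\,\zeta^{\pm1}$. For $m\ge3$ they are linearly independent over $\R$, because $\zeta$ is not a root of unity. The Laplacian maps $\CE_l/\CE_{l+1}$ onto the subspace $c_{l+2,l+2}=0$ of $\CE_{l+2}/\CE_{l+3}$. By induction, null decorations span $\CE_l/\CE_{l+1}$ for every odd $l$.

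It remains to show that none of the listed numbers has the form allowed by Claim B. We have $1<|\theta|<5$. To see this, note that $p_m(\pm1)>0$ if $\varepsilon_m=3$, that $p_m(\pm1)<0$ if $\varepsilon_m=-5$, and that the product of the roots is $\varepsilon_m$. Suppose that $5^{j/2}\theta$, with $j\in\mathbb Z$, is an algebraic integer of modulus at most $\sqrt5$. Then $j\le0$, so $\theta$ is an algebraic integer. If $\theta$ is irrational, its trace $4\cos m\tau$ is an integer. Otherwise $|\theta|\in\{2,3,4\}$, and $4\cos m\tau=\theta+\varepsilon_m/\theta$ has denominator prime to $5$. Both are impossible.
\end{proof}

\subsubsection{Proof of Theorem A(2)}
By Claim C, the space $Q_4$ is two dimensional, with eigenvalues $(6\pm i\sqrt{39})/25$. Their modulus is $r=\sqrt3/5$, which exceeds $\lm^{2-4}=1/5$. Let $\mu=\sum_{x\in P}\delta_x$. Claim A gives the upper bound with $\alpha=2-4\log_5r=6-2\log_53$. It also shows that this is the exponent exactly when $\mu\ne0$ in $Q_4$.

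Introduce a coordinate $u$ by $x=1+\frac i2+bu$, where $b=\frac{2-i}2$. The hypotenuse becomes $[-1,1]$. The right angle and the control point become
$$u_0=-\tfrac{3+4i}5,\qquad u_*=-\tfrac{2+i}5.$$
The triangle has area $1$, and the mean values of $u,u^2,u^3,u^4$ over it are
\begin{equation}\label{means}
\frac{u_0}3,\qquad\frac{u_0^2+1}6=u_*^2,\qquad\frac{u_0^3+u_0}{10},\qquad\frac{u_0^4+u_0^2+1}{15}.
\end{equation}
So the polynomial
$$q_2=b^2(u^2-u_*^2)=\big(x-\tfrac{1+i}2\big)\big(x-\tfrac{3+i}2\big)$$
is annihilated by $\one$. Being even in $u$, it is also annihilated by $v$ and $h_1$. Subtracting from $\mu$ a real combination of these three decorations, we obtain an element of $\CE_2$ with $c_{2,2}=\langle\mu,q_2\rangle$. By Claim C, $\mu\ne0$ in $Q_4$ if and only if this number is non-zero. Finally, the root $\frac{3+i}2$ of $q_2$ lies outside $T$.\qed

\subsubsection{Proof of Theorem A(3)}
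Let $\mu$ be the unit mass at the control point. Now $\langle\mu,q_2\rangle=0$. By the proof of Claim C, we can subtract from $\mu-\one$ a real combination of $v,h_1,h_3,\ell_3$ and of Laplacians of null decorations, so as to obtain some $\mu'\in\CE_4$. We find its moment $c_{4,4}$ by testing it against the harmonic polynomial
$$q_4=u^4+\tfrac{10}3\,u_0^2\,\Re(u^3-u).$$
This is annihilated by Laplacians, and by $v$ since $q_4(1)=q_4(-1)$. It is annihilated by $h_1$ and $h_3$, because on $[-1,1]$ the normal derivatives of odd order are odd functions for the first term and vanish for the second.

For harmonic $f$, integration along the legs gives
$$\langle\ell_3,f\rangle=f_{12}(2)+f_{12}(i)-2f_{12}(0),$$
where $f_{12}$ is the mixed derivative in the real and imaginary parts of $x$. If $f=g(u)$ is holomorphic, then $f_{12}=ib^{-2}g''(u)$, and $b^{-2}=-\frac45u_0$. We get
$$\langle\ell_3,u^4\rangle=\tfrac{768}{25}\,u_0^2,\qquad
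\langle\ell_3,\Re(u^3-u)\rangle=-\tfrac{1152}{125}.$$
So $\ell_3$ also annihilates $q_4$. Next, using \eqref{means},
\begin{align*}
\langle\mu,q_4\rangle&=\big(\tfrac1{25}+\tfrac{10}3\cdot\tfrac{48}{125}\big)u_0^2=\tfrac{165}{125}\,u_0^2,\\
\langle\one,q_4\rangle&=\big(\tfrac{11}{375}+\tfrac{10}3\cdot\tfrac{146}{625}\big)u_0^2=\tfrac{101}{125}\,u_0^2.
\end{align*}
Hence $\mu'$ has $c_{4,4}=b^4\langle\mu',q_4\rangle=\frac{64}{125}b^4u_0^2=\frac45$.

On the image of $\CE_4$ in $Q_5$, the block $m=2$ has eigenvalues of modulus $\sqrt3/25$, and the block $m=4$ has eigenvalues $(-14\pm9\sqrt{41})/625$. The map \eqref{block} with $l=m=4$ sends $\frac45$ to a non-real number. So $\frac45$ is not an eigenvector, and it has non-zero components along both eigenlines. Therefore $S^n\mu$ has norm $\asymp r^n$ in $Q_5$, where $r=(14+9\sqrt{41})/625>5^{-3/2}$. Claim A gives the exponent $2-4\log_5r$.\qed

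\subsubsection{Proof of Theorem A(1)}
By \S\ref{lattices}, each triangle shares its whole hypotenuse with one other triangle. We label it $K$ (kite) if the two are mirror images, and $D$ (domino) if they differ by a half turn.

Direct the hypotenuse of $T$ from $i$ to $2$, and all other hypotenuses accordingly. Two triangles form a kite exactly when they give the same direction to their common hypotenuse. By \eqref{pin}, after one subdivision the legs of $T$ are covered by hypotenuses directed along $i\to0\to1\to2$. The hypotenuse of $T$ is covered by the short leg of $\phi_5T$ and the long legs of $\phi_2T$ and $\phi_4T$. So after two subdivisions it is covered by five hypotenuses, with directions
$$(+,-,-,+,+).$$
The other half of a kite gives the same pattern, and the other half of a domino gives $(-,-,+,+,-)$. Thus the five small triangles along the hypotenuse have labels $KKKKK$ in a tile of type $K$, and $DKDKD$ in a tile of type $D$. The other twenty small triangles are paired inside $T$, so their labels do not depend on that of $T$. Both labels occur, since $\phi_1T\cup\phi_2T$ is a domino.

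Hence $\sigma^2$ is a substitution on the two labelled triangles, with $\lm=5$. For the rest of this proof, $S$ denotes its operator. We have
\begin{equation}\label{KD}
(S\mu)_D-(S\mu)_K=\sum_{j=1,3,5}(\psi_j)_*(\mu_D-\mu_K),
\end{equation}
where $\psi_j$ is a similarity which maps the hypotenuse onto its $j$-th fifth.

Take $N=2$, so that $\lm^{d-N}=1$. On the subspace $\mu_D=\mu_K$ of $\CE/\CE_2$, the eigenvalues are $25,1,1$, by \eqref{block}. On the quotient, \eqref{KD} gives the eigenvalue $3$ and two eigenvalues of modulus at most $3/5$. So $E$ is spanned by $\one$ and an eigenvector $\nu$ with $S\nu=3\nu$. We normalize $\nu$ so that the $\nu$-component of any $\mu$ is the total mass of $\mu_D-\mu_K$.

We show that $\nu$ is not null. Let $o$ be the midpoint of the hypotenuse and put $\kappa=\nu_D-\nu_K$. This distribution has mass $1$, and iterating \eqref{KD} gives
$$\langle\kappa,f\rangle=\lim_{n\to\infty}3^{-n}\sum_{j_1,\dots,j_n}f(\psi_{j_1}\cdots\psi_{j_n}o).$$
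So $\kappa$ is a probability measure. Its support contains $o$, the fixed point of $\psi_3$. Let $f\ge0$ be a radial bump function on a small disc centred at $o$, with $f(o)>0$. Then $\langle\kappa,f\rangle>0$.

The components of $\nu$ are supported in the tiles. Placing $f$ at the midpoint of the common hypotenuse of a kite, or of a domino, we therefore find that $\langle\omega_\nu,f\rangle$ equals $2\langle\nu_K,f\rangle$, or $2\langle\nu_D,f\rangle$. These numbers differ, so $\omega_\nu$ is not constant.

It remains to express the vertices as a decoration. Subdivide a tiling once, without dilating. The vertex set of the result has the law of the original vertex set scaled by $1/\sqrt5$, so it has the same exponent. Its points in a tile of type $K$ are $0,1,2,i,F,G,H$. The points $F$ and $G$ lie at $\frac15$ and $\frac35$ of the way along the hypotenuse, so a tile of type $D$ contains two more, at $\frac25$ and $\frac45$. Weight each point by the angle which the tile occupies there, divided by $2\pi$. This defines a decoration $\mu$ such that $\omega_\mu$ is the counting measure of the vertex set.

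The mass of $\mu_D-\mu_K$ is $\frac12+\frac12\ne0$. By Claim A(i), $S^n\mu$ has norm $\asymp3^n$ in $Q_2$. By Claim A(ii), the exponent is $2-2\log_53$.\qed

\subsection{The quaquaversal tiling}
We prove Theorem B. Take $N=3$, so that $\lm^{d-N}=1$. In degree $0$, the only eigenvalue is $8$, and it belongs to the null decoration $\one$.

In degree $1$, $S$ acts on the vector of first moments by $\frac12\sum g$, where $g$ runs over the list \eqref{qua}. We have
$$\textstyle\sum g=\diag(2,2,4)+B\diag(2,0,0)+C\diag(0,2,0).$$
This sends the standard basis $e_1,e_2,e_3$ to $2e_1\pm2e_3$, $e_2\pm\sqrt3e_3$ and $4e_3$. So the eigenvalues of $S$ are $1$, $\frac12$ and $2$, and the last has eigenvector $e_3$. Consider the decoration which integrates $\partial_nf$ over the two triangles and the $1\times\sqrt3$ rectangle. It lies in $\CE_1$, it is null by \S\ref{lattices}, and its first moment is $-\sqrt3e_3$. So this eigenvalue $2$ disappears in $Q_3$.

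In degree $2$, $S$ acts on the symmetric matrix $W$ of second moments by $\frac14\Psi$, where $\Psi W=\sum gWg^{t}$. Put $W_{ij}=e_ie_j^t+e_je_i^t$. Then
$$\Psi W_{12}=4W_{12},\quad \Psi W_{23}=2W_{23}\pm2W_{12},\quad \Psi W_{13}=W_{13}\pm\sqrt3W_{12}.$$
Modulo these three matrices, $\Psi$ acts on the diagonal entries by
\begin{equation}\label{diag}
\begin{pmatrix}6&0&2\\0&13/2&3/2\\2&3/2&9/2\end{pmatrix},
\end{equation}
whose characteristic polynomial is $(\theta-8)(\theta^2-9\theta+17)$. The root $8$ belongs to the null decoration $\Delta\one$.

Thus the only possible eigenvalue of $S$ on $Q_3$ of modulus greater than $1$ is
$$r=\tfrac{9+\sqrt{13}}8,$$
and it is simple on $\CE/\CE_3$. It does occur on $Q_3$, by Claim B. Indeed, $2^lr\le4$ forces $l\le1$, while $r$ and $2r$ have traces $\frac94$ and $\frac92$ and so are not algebraic integers.

The dual of $\CE/\CE_3$ is the space of polynomials of degree at most $2$. Let $q$ be an eigenvector of the transpose of $S$ with eigenvalue $r$. Claim A gives the upper bound with $\alpha=3-2\log_2r$. It also shows that this is the exponent of $\Lambda_P$ exactly when $\sum_{x\in P}q(x)\ne0$.

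Let $x_0$ be the centroid. The decoration $\operatorname{vol}(T)^{-1}\one-\delta_{x_0}$ lies in $\CE_2$. Its matrix of second moments is the covariance matrix of $T$, whose diagonal is $(\frac1{12},\frac16,\frac1{18})$. This vector is rational and is not a multiple of $(1,1,1)$, the eigenvector of \eqref{diag} for the root $8$. Its components along the other two eigenlines are Galois conjugate, so both are non-zero. Hence this decoration pairs non-trivially with $q$. Since $\langle\one,q\rangle=0$, we get $q(x_0)\ne0$.\qed

\subsection{Number variance}
We deduce the Corollary by the usual argument (cf.\ \cite{BH}). In each case above, $\lm^d$ is a simple and dominant eigenvalue, so $\lm^{-dn}S^n\mu\to\rho\one$ for a constant $\rho$. The density of the point set is therefore the non-random number $\rho$. It follows that $\gamma\{0\}=\rho^2$ and
$$V(R)=\int_{\xi\ne0}|\hat f_R|^2\,d\gamma,$$
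where $f_R$ is the indicator function of the ball of radius $R$.

We have $|\hat f_R(\xi)|^2=O(\min(R^{2d},R^{d-1}|\xi|^{-d-1}))$. Also $Z(k)=O(k^d)$ for $k\ge1$, since diffraction measures are translation bounded. Suppose that $Z(k)=O(k^{d+\alpha})$ as $k\to0$. Summing over dyadic shells gives $V(R)=O(R^{d-1})$ if $\alpha>1$, and $V(R)=O(R^{d-\alpha})$ if $\alpha<1$. Finally, $|\hat f_R(\xi)|\ge cR^d$ for $|\xi|<c/R$, with a small constant $c>0$. So $V(R)\ge c^2R^{2d}Z(c/R)$, which gives the lower bound for the vertices.\qed

\end{document}
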